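\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\Id}{{\bf Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}

\begin{document}
\begin{center}
{\bf \large Steady compressible flow in a plane domain\\ with density dependent viscosity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm

{\bf Abstract.} We study the stationary compressible Navier-Stokes equations in a bounded
Lipschitz plane domain with the no-slip condition, when both viscosity coefficients depend on the density.
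We prove that a weak solution exists for every total mass and every external force.
The pressure may be $\rho^\gamma$ with any $\gamma>1$. The viscosities are bounded analytic functions,
and the shear viscosity is bounded away from zero and flat at vacuum. They need not satisfy any algebraic
relation or be close to constants. The proof works along the streamlines, almost all of which are closed.
The normal stress across them replaces the effective viscous flux and turns the continuity equation into
a periodic ordinary differential equation. This equation may have several solutions, and we select
one of them in a way that is stable under weak convergence.

\section{Introduction}

The viscosity of a dense gas or of a lubricant changes considerably with its density, but the large data
theory of steady compressible flows leaves this effect out. For constant coefficients weak solutions
were constructed by Lions \cite{PL}, in the plane for all pressures $\rho^\gamma$ with $\gamma>1$.
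The plane isothermal case is treated in \cite{FSW}, and the whole range $\gamma>1$ in three dimensions in \cite{PW}.
Accounts of the theory are given in \cite{NoS}, \cite{MPZ}. These proofs obtain compactness of the density
from the effective viscous flux $p-(2\mu+\lambda)\dv u$, and the argument breaks down
once the shear viscosity $\mu$ depends on the density.

For the evolutionary problem two classes of variable coefficients are well studied. In the first $\mu$ is constant
and only $\lambda$ varies (\cite{VK}, \cite{FJLL}). In the second the coefficients obey the Bresch-Desjardins relation
$\lambda=2(\rho\mu'-\mu)$, which gives a bound on the gradient of the density (\cite{BD}, \cite{LX}, \cite{VY}, \cite{BVY}).
For steady flows the closest results are the following. Chupin and Sart \cite{CS} work in the Bresch-Desjardins class,
with an additional boundary condition for the density. Axmann, Mucha and Pokorn\'y \cite{AMP} find regular solutions
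of the viscous shallow water system when the mass is large compared with the force, and Stevenson and Tice \cite{ST}
construct branches of stationary shallow water waves. Anisotropic and non-Newtonian stresses which do not depend on the density are
treated in \cite{BB}, \cite{BS}, and plane incompressible flows with variable viscosity in \cite{HL}.
To our knowledge, outside the Bresch-Desjardins class existence for arbitrary mass and force
was not known for any non-constant function $\mu(\rho)$, however close to a constant.

Our aim is to prove such a result in the plane. We consider, in a bounded Lipschitz domain $\Omega\subset\R^2$, the system
\begin{equation}\label{main}
\begin{array}{lcl}
\dv(\rho u\otimes u)-\dv \bS(\rho,\nabla u)+\nabla p(\rho)=\rho f+g & \mbox{in} & \Omega,\\
\dv(\rho u)=0 & \mbox{in} & \Omega,\\
u=0 & \mbox{on} & \partial\Omega,\\
\rho\ge0,\quad \int_\Omega\rho\,dx=M. &&
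\end{array}
\end{equation}
Here $u$ is the velocity, $\rho$ the density, $f$ and $g$ are external forces, and
$$
\bS(\rho,\nabla u)=2\mu(\rho){\bf D}u+\lambda(\rho)\dv u\,\Id,\qquad {\bf D}u=\tfrac12(\nabla u+\nabla u^T).
$$
We write $\nu=2\mu+\lambda$ and make the following assumptions.
\begin{itemize}
\item[(H1)] $p,\mu,\lambda$ are continuous on $[0,\infty)$ and real analytic on $(0,\infty)$.
\item[(H2)] $p$ is strictly increasing, $p(0)=0$, $p(2s)\le Cp(s)$ for $s>0$, and
$C^{-1}s^\gamma\le p(s)\le Cs^\gamma$ for $s\ge1$, with some $\gamma>1$.
\item[(H3)] $\mu$ and $\lambda$ are bounded, $\inf\mu>0$ and $\mu+\lambda\ge0$.
\item[(H4)] $\mu(s)-\mu(0)=o(p(s))$ as $s\to0$.
\end{itemize}

Suppose for a moment that a solution is regular, and follow it along a closed streamline, parametrized by the time $t$.
Put $q=|u|$ and $\tau=u/q$. Then $a=\tau\cdot({\bf D}u)\tau$ equals $(\log q)'$, and the normal stress across the streamline is
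$$
G=\tau^\perp\cdot(p\,\Id-\bS)\tau^\perp=p-\nu\dv u+2\mu a .
$$
Since $(\log\rho)'=-\dv u$, the density is a periodic solution of
\begin{equation}\label{ode0}
\Theta(\rho)'+p(\rho)+2\mu(\rho)a=G,\qquad\mbox{where}\quad \Theta(s)=\int_1^s\frac{\nu(y)}y\,dy .
\end{equation}
Let $\kappa=2-1/\gamma\in(1,2)$. By \emph{streamline data} we mean a triple $\D=(T,q,G)$, where $T>0$ and $q>0$, $G$ are
$T$-periodic functions with $a:=(\log q)'$ and $G$ in $L_{\kappa,loc}(\R)$. We write $\D_n\to\D$ if $T_n\to T$,
$q_n\to q$ locally uniformly, and $a_n\wk a$, $G_n\wk G$ in $L_{\kappa,loc}(\R)$. Continuity with respect to $\D$ always means sequential
continuity. The mean over a period is denoted by $\langle\cdot\rangle$. The next lemma, proved in the Appendix, identifies the
positive periodic solutions of (\ref{ode0}) with the zeros of a function of one variable.

\begin{lem}\label{l:ode}
For all data $\D$ and $c\in\R$ there is exactly one positive $T$-periodic function $\varrho_c$ and one number $F(c)$ such that
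\begin{equation}\label{ode}
\Theta(\varrho_c)'+p(\varrho_c)+2\mu(\varrho_c)a=G-F(c),\qquad \langle\Theta(\varrho_c)\rangle=c .
\end{equation}
Put $\varrho_{-\infty}=0$ and $F(-\infty)=\langle G\rangle$. Then
\begin{itemize}
\item[(i)] $\varrho_c(t)$ is strictly increasing in $c$;
\item[(ii)] $F(c)$ and, locally uniformly in $t$, $\varrho_c$ depend continuously on $\D$ and $c\in[-\infty,\infty)$;
\item[(iii)] the real zeros of $F$ are isolated, and $F(c)\to-\infty$ as $c\to+\infty$;
\item[(iv)] if $F(-\infty)\le0$, then $F(c)<0$ for all sufficiently negative real $c$.
\end{itemize}
A shift of the data in time shifts $\varrho_c$ and does not change $F$.
\end{lem}

If $\mu$ is constant, subtracting two copies of (\ref{ode0}) shows that there is at most one positive periodic solution.
For every other admissible $\mu$ uniqueness fails.

\smallskip
{\bf Example.} Let $\mu$ be non-constant. Then $k(s)=s\mu'(s)/\nu(s)$ is non-constant, since otherwise $\mu$ would be an affine function
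of the unbounded function $\Theta$. Choose $s_1<s_2$ with $k(s_1)\ne k(s_2)$ and $\mu(s_1)\ne\mu(s_2)$, and write $[v]=v(s_2)-v(s_1)$.
The form $d[\Theta]/[\mu]$ is not closed at $(s_1,s_2)$, so its integral over some small loop $(s_1(t),s_2(t))$ is not zero.
Define $a(t)$ by $[\Theta]'+[p]+2[\mu]a=0$. For a suitable orientation of the loop and a suitable period we get $\langle a\rangle=0$.
Then $s_1(t)$ and $s_2(t)$ solve (\ref{ode0}) with the same $q$ and $G$.

\smallskip
Thus the speed and the normal stress do not determine the density, and nothing in (\ref{ode0}) prevents it from jumping between two branches on
neighbouring streamlines. We shall construct approximations which do not do so. Our main result is the following.

\begin{tw}\label{t:main}
Assume {\rm (H1)--(H4)}. For every $M>0$, $f\in L_\infty(\Omega)$ and $g\in H^{-1}(\Omega)$ there exist
$\rho\in L_{2\gamma}(\Omega)$ and $u\in H^1_0(\Omega)$ which solve (\ref{main}) in the sense of distributions.
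After extension by zero, the continuity equation holds in $\R^2$ in the renormalized sense, and
\begin{equation}\label{eneq}
\int_\Omega\bS(\rho,\nabla u):\nabla u\,dx=\int_\Omega\rho f\cdot u\,dx+\langle g,u\rangle .
\end{equation}
\end{tw}

The theorem allows vacuum, and it puts no bound on the ratio $\sup\mu/\inf\mu$. For $p=\rho^\gamma$ one may take
$\mu=1+A\rho^\alpha/(1+\rho^\alpha)$ with any $A>-1$ and $\alpha>\gamma$. For $p=\rho+\rho^\gamma$, condition (H4)
says that $\mu'(0)=0$. This condition concerns only the shear viscosity at vacuum, and it is used only in Lemma \ref{l:ode}(iv).
Analyticity serves to exclude intervals of zeros of $F$. We do not know whether these two assumptions can be dropped.
Degenerate or unbounded coefficients, such as $\mu=\rho$, are not covered, and the proof is specific to two dimensions.

The proof has three parts. First we show that any triple of density, velocity and stress which obeys the balance laws
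has closed streamlines, and that their data are stable under weak convergence. The estimate of the flow which we use is due to
Crippa and De Lellis \cite{CDL}. For regular flows close to a given one, the passage to a damped equation along straightened
streamlines is used in \cite{MP}.

Next we select one solution $r$ of (\ref{ode0}) on each streamline, essentially the lowest stable one. A pointwise choice
cannot be continuous in general. We let the thresholds in the selection rule depend on the stream function through a generic
continuous function, and then the discontinuities are met only on null sets. The aim is the same as in the selection theorems
for decomposable sets \cite{BC}, but here the selection must be constant along streamlines which move with the unknown.

Finally we modify the constitutive law so that $r$ is the only possible limit density, the modification being zero when $\rho=r$.
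The div-curl lemma shows that $a$ and $G$ are not correlated with the oscillations of the density, as in the theory of
layered materials \cite{Ta}. The Young measure of the density is then transported by the modified equation (\ref{ode0}),
as in Serre's analysis of one dimensional flows \cite{Se}, and a comparison argument reduces it to a Dirac mass.
On the set where the fluid is at rest we use the energy balance, in the spirit of \cite{BB}.

Section 2 describes the streamlines. In Section 3 we solve the approximate system and construct the selection; the outcome is
Theorem \ref{t:approx}. In Section 4 we pass to the limit and prove Theorem \ref{t:main}. The Appendix contains the proof of Lemma \ref{l:ode}
and the statements of the known results which we use.

We omit $\Omega$ in the symbols of function spaces and integrals, and write $\|\cdot\|_m$ for the norm of $L_m$. Unless stated otherwise,
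functions on $\Omega$ are extended by zero. We put $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $s\wedge r=\min\{s,r\}$.
Differential operators act on matrices row by row. The value of a constant $C$ may change from line to line.

\section{Preliminaries}

\subsection{Reformulation of the problem}

We separate the balance laws from the constitutive relation. Fix a number $L$; later it will be the constant of Lemma \ref{l:approx},
which does not depend on this section. A \emph{state} is a triple $z=(\rho,u,\Pi)$, where $\rho\ge0$, $u\in H^1_0$ and $\Pi$ is a matrix field, such that
\begin{equation}\label{state}
\dv(\rho u)=0\ \mbox{ in }\R^2,\qquad \dv\Pi=\rho f+g\ \mbox{ in }\Omega,\qquad \|\rho\|_{2\gamma}+\|u\|_{H^1}+\|\Pi\|_2\le L .
\end{equation}
Let $\K$ be the set of all states. It is a compact subset of $Y=H^{-1}\times L_2\times H^{-1}$, and convergence $z_n\to z$ in $\K$ is the same as
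weak convergence in $L_{2\gamma}\times H^1_0\times L_2$. We look for a state of mass $M$ with $\Pi=\rho u\otimes u+p(\rho)\Id-\bS(\rho,\nabla u)$.

With a state we associate the set $W_z=\{\rho>0,\ u\ne0\}$, the measure $\m_z=\rho|u|\,dx$, and the stream function $\psi_z$, defined by
$\nabla^\perp\psi_z=\rho u$ in $\R^2$ and $\psi_z=0$ near infinity. On $W_z$ we put
$$
\tau=u/|u|,\qquad a=\tau\cdot({\bf D}u)\tau,\qquad G=\tau^\perp\cdot\Pi\tau^\perp .
$$
The fields $\rho u$ are bounded in $L_m$ for $m<2\gamma$. Hence $\psi_z$ is continuous, and $z_n\to z$ implies
\begin{equation}\label{weakm}
\rho_n|u_n|\wk\rho|u|\ \mbox{ in }L_2,\qquad \psi_{z_n}\to\psi_z\ \mbox{ uniformly}.
\end{equation}
By the H\"older inequality, $\int\rho|v|^\kappa\,dx\le L\|v\|_2^\kappa$ for every $v\in L_2$.

\subsection{Streamlines}

\begin{lem}\label{l:flow}
Let $z\in\K$. There is a measurable flow $X(t,x)$ of the field $u$, defined for all $t$ and almost all $x\in W_z$, which preserves $\rho\,dx$ on $W_z$.
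For almost every $x\in W_z$ the curve $X=X(\cdot,x)$ has the following properties.
\begin{itemize}
\item[(i)] It is $C^1$ and periodic, with minimal period $T(x)>0$, and $\psi_z$ is constant on it.
\item[(ii)] The speed $q=|X'|$ is positive, $(\log q)'=a\circ X$, and $\D(z,x):=(T(x),q,G\circ X)$ are streamline data.
\item[(iii)] $\rho\circ X$ has a positive, absolutely continuous representative.
\end{itemize}
Moreover, if $b\in L_\infty$, $e\in L_2$ and $\dv(bu)\le e$ in $\R^2$, then for almost every $x\in W_z$
\begin{equation}\label{along}
\big((b/\rho)\circ X\big)'\le (e/\rho)\circ X\quad\mbox{in the sense of distributions on }\R .
\end{equation}
\end{lem}

{\it Proof.} Let $w\in L_2(\R^2)$ be a suitable multiple of the maximal function of $|\nabla u|$, put equal to $+\infty$ on a suitable null set, so that
\begin{equation}\label{lip}
|u(x)-u(y)|\le|x-y|\,(w(x)+w(y))\qquad\mbox{for all }x\ne y .
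\end{equation}
Call an integral curve $X$ of $u$ \emph{regular} if $w\circ X$ is locally integrable. By (\ref{lip}) and the Gronwall lemma,
two regular curves which agree at one time agree at all times. Lemma \ref{l:tools}(a) gives measures on integral curves with marginals $\rho\,dx$,
and almost all of these curves are regular because $\rho w\in L_1$. So through $\rho$-almost every $x$ there passes exactly one regular curve $X(\cdot,x)$,
and this defines a measurable flow which preserves $\rho\,dx$. In particular,
\begin{equation}\label{inv}
\int\rho(x)\int_{-N}^N|v(X(t,x))|\,dt\,dx=2N\int\rho|v|\,dx .
\end{equation}
Thus almost every curve meets a given null set only at a null set of times. Also, a sequence which converges in $L_2$ has a subsequence which converges in
$L_{1,loc}(\R)$ along almost every curve.

Approximating $v\in H^1(\R^2)$ by smooth functions and using $\rho u\in L_2$, we find that $(v\circ X)'=(u\cdot\nabla v)\circ X$ on almost every curve.
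For $v=\psi_z$ this shows that $\psi_z\circ X$ is constant. For $v=u$ it gives $X\in C^1$, $X'(0)=u(x)$ and $X''=(\nabla u\circ X)X'$.
Hence $X'$ never vanishes if $u(x)\ne0$, the set $W_z$ is invariant, and $(\log q)'=a\circ X$. The integrability of $a\circ X$ and $G\circ X$
with exponent $\kappa$ follows from (\ref{inv}).

To prove periodicity, assume for instance that $u_1(x)\ne0$. For almost every $x$, the functions $u$ and $\psi_z$ are absolutely continuous on the vertical line
through $x$, and $\partial_2\psi_z=-\rho u_1$ almost everywhere on this line and at $x$ itself. So $\psi_z$ is monotone on a vertical segment $J$ centred at $x$,
with non-zero derivative at $x$. It follows that
\begin{equation}\label{section}
y\in J,\quad \psi_z(y)=\psi_z(x)\quad\Longrightarrow\quad y=x .
\end{equation}
By the Poincar\'e recurrence theorem, for almost every $x$ there are $t_k\to\infty$ such that $X(t_k+\cdot)\to X$ in $C^1[-1,1]$.
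The curve therefore crosses $J$ at a time close to $t_k$. By (\ref{section}) it does so at $x$, and by uniqueness it is periodic.

Now let $\dv(bu)\le e$. We mollify and apply Lemma \ref{l:tools}(b) and (\ref{inv}). This gives
\begin{equation}\label{along0}
(b\circ X)'+(b\dv u)\circ X\le e\circ X
\end{equation}
on almost every curve. The function $\beta=\rho/(1+\rho)$ satisfies $\dv(\beta u)=\beta^2\dv u$, by the same lemma. Using (\ref{along0}) for $\pm\beta$ we get
$\beta'=-\beta(1-\beta)\dv u$ along the curve. Hence $\beta$ stays in $(0,1)$ and $(\log\rho)'=-\dv u$. This proves (iii),
and dividing (\ref{along0}) by $\rho$ gives (\ref{along}). $\square$

\smallskip
For a real function $H(\D,y)$ of streamline data and of $y\in\R$ we put
$$
H_z(x)=H\big(\D(z,x),\psi_z(x)\big)\ \mbox{ on }W_z,\qquad H_z=0\ \mbox{ elsewhere}.
$$
All functions $H$ used below are obtained from continuous ones by countably many operations, so $H_z$ is measurable.

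\begin{lem}\label{l:stab}
Let $z_n\to z$ in $\K$, and let $H$ be continuous at $(\D(z,x),\psi_z(x))$ for almost every $x\in W_z$. Then
$\m_{z_n}\{|H_{z_n}-H_z|>\eta\}\to0$ for every $\eta>0$.
\end{lem}

{\it Proof.} Suppose that along a subsequence the sets $A_n=W_{z_n}\cap\{|H_{z_n}-H_z|>\eta\}$ have $\m_{z_n}$-measure bounded below.
Let $X_n$ be the flow of $z_n$. By (\ref{weakm}), (\ref{inv}) and the Chebyshev inequality we can shrink $A_n$ so that, for some $\delta,N,C>0$ and all large $n$,
we have $|A_n|\ge\delta$, $A_n\subset W_z$, and on $A_n$
\begin{equation}\label{good}
\rho\ge\delta,\qquad\rho_n\ge\delta,\qquad T(x)\le N-1,\qquad\int_{-N}^N\big(|\nabla u_n|^\kappa+|\Pi_n|^\kappa\big)(X_n)\,dt\le C .
\end{equation}
Let $\delta_n=\|u_n-u\|_2+1/n$. From (\ref{lip}) and (\ref{inv}), as in \cite{CDL},
$$
\delta\int_{A_n}\sup_{|t|\le N}\log\Big(1+\frac{|X_n-X|}{\delta_n}\Big)dx\le 2N\int\Big(\frac{\rho_n|u_n-u|}{\delta_n}+(\rho_n+\rho)w\Big)dx\le C .
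$$
So $1_{A_n}\sup_{|t|\le N}|X_n-X|\to0$ in measure. If $v_n\to v$ in $L_2$, we approximate $v$ by continuous functions and use (\ref{inv}) again, obtaining
\begin{equation}\label{comp}
1_{A_n}\int_{-N}^N|v_n(X_n)-v(X)|\,dt\to0\quad\mbox{in measure}.
\end{equation}
Since $\dv(\Pi_n-\Pi)=(\rho_n-\rho)f\to0$ in $H^{-1}$, Lemma \ref{l:tools}(c) gives $\Pi_n=\nabla^\perp V_n+R_n$ in $\Omega$, where $V_n\wk0$ in $H^1(\R^2)$
and $R_n\to\Pi$ in $L_2$. We apply (\ref{comp}) to $u_n$, $V_n$ and $R_n$, and pass to a subsequence along which all these convergences hold almost everywhere.
We may also assume that $u_n\to u$ uniformly on almost every horizontal and vertical line, because
$\int\sup_{x_2}|v|^2dx_1\le2\|v\|_2\|\partial_2v\|_2$.

The set of points which belong to infinitely many $A_n$ has positive measure. Take such a point $x$ outside the exceptional null sets, and keep only the indices with $x\in A_n$.
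On $[-N,N]$ we have $X_n\to X$ uniformly and $X_n'\to X'$ in $L_1$. By (\ref{good}) and the equation $X_n''=(\nabla u_n\circ X_n)X_n'$, the functions $X_n''$ are bounded in $L_\kappa$.
Hence $X_n\to X$ in $C^1[-N,N]$, $q_n\to q$ uniformly and $a_n\wk a$. Next,
$$
\Pi_n(X_n)\,(X_n')^\perp=(V_n\circ X_n)'+R_n(X_n)\,(X_n')^\perp\to\Pi(X)\,(X')^\perp
$$
in the sense of distributions, and by (\ref{good}) weakly in $L_\kappa$. Multiplying by $(X_n')^\perp/q_n^2$ we get $G_n\wk G$.

It remains to consider the periods. Assume again that $u_1(x)\ne0$. On a short vertical segment $J$ centred at $x$ the first component of $u_n$ has a fixed sign for large $n$,
and $\rho_n(x)>0$. So (\ref{section}) holds for $\psi_{z_n}$, with $J$ independent of $n$. The curve $X_n$ crosses $J$ at a time $t_n\to T(x)$,
and $t_n$ is therefore a period of $X_n$. If it were not the minimal one for infinitely many $n$, then $X$ would be constant or would have a period not exceeding $T(x)/2$.
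Hence $\D(z_n,x)\to\D(z,x)$. Together with (\ref{weakm}) this gives $H_{z_n}(x)\to H_z(x)$, contrary to $x\in A_n$. $\square$

\section{A priori bounds and solution of the approximate system}

For $s,q\ge0$ and $r\in[0,\infty]$ put
$$
B(s,r,q)=\min\{s,\ (r-s)_+,\ q,\ 1\}.
$$
Given $\omega\in C(\overline\Omega;[0,1])$, we set $r=\omega/(1-\omega)\in[0,\infty]$ and define the modified stress and momentum flux by
\begin{equation}\label{mod}
\bT=\big(p(\rho)-B(\rho,r,|u|)\big)\Id-\bS(\rho\wedge r,\nabla u),\qquad\Pi=\bT+\rho u\otimes u .
\end{equation}
Thus the viscosities are frozen above the density $r$, and the pressure is lowered below it. Where $\rho=r$, $\rho=0$, or $u$ and $\nabla u$ vanish, the stress is unchanged.

Let $\Delta_0$ be the convex hull of finitely many elements of $C(\overline\Omega;[0,1])$, let $\Sigma:Y\to\Delta_0$ be continuous, and let $h=M/|\Omega|$.
For $0<\eps<1$ we consider the weak form of the system
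\begin{equation}\label{appr}
\begin{array}{ll}
-\eps\Delta\rho+\eps(\rho-h)+\dv(\rho u)=0\ \mbox{ in }\Omega, & \partial_n\rho=0\ \mbox{ on }\partial\Omega,\\[3pt]
\dv\big(\bT+\frac12\rho u\otimes u\big)+\frac12\rho\,u\cdot\nabla u=\rho f+g\ \mbox{ in }\Omega,\quad & u=0\ \mbox{ on }\partial\Omega,\\[3pt]
\omega=\Sigma(\rho,u,\Pi). &
\end{array}
\end{equation}
The regularization of the continuity equation and the estimates below are the usual ones \cite{PL}, \cite{NoS}. In the first part of this section $\Sigma$ is arbitrary.
In the second we choose it.

\subsection{A priori bounds}

Let $b\in C^2[0,\infty)$, with $b''$ compactly supported. Testing (\ref{appr})$_1$ with $b'(\rho)\phi$ we get, in the sense of distributions in $\R^2$,
\begin{equation}\label{ren}
\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=\eps\dv(1_\Omega\nabla b(\rho))-\eps1_\Omega\big(b''(\rho)|\nabla\rho|^2+(\rho-h)b'(\rho)\big).
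\end{equation}
Since $\int(\rho-h)\,dx=0$, for convex $b$ this gives
\begin{equation}\label{convex}
\int(\rho b'(\rho)-b(\rho))\dv u\,dx+\eps\int b''(\rho)|\nabla\rho|^2dx\le0 .
\end{equation}
We also note that (H3) and an integration by parts give, for any measurable $s(x)\ge0$,
\begin{equation}\label{korn}
\int\bS(s,\nabla v):\nabla v\,dx\ge\inf\mu\ \|\nabla v\|_2^2,\qquad v\in H^1_0 .
\end{equation}

\begin{lem}\label{l:approx}
The system (\ref{appr}) has a solution $(\rho,u,\omega)\in H^1\times H^1_0\times\Delta_0$ with $\rho\ge0$ and $\int\rho\,dx=M$. It satisfies
\begin{equation}\label{ene}
\int\bS(\rho\wedge r,\nabla u):\nabla u\,dx\le\int\big(\rho f\cdot u-B(\rho,r,|u|)\dv u\big)dx+\langle g,u\rangle,
\end{equation}
\begin{equation}\label{bounds}
\|\rho\|_{2\gamma}+\|u\|_{H^1}+\|\Pi\|_2\le L,\qquad\eps\|\rho\|_{H^1}\le C\eps^{\min\{1/2,\,1-1/\gamma\}},
\end{equation}
where $L$ and $C$ do not depend on $\eps$ and $\Sigma$. Every weak limit of $(\rho,u,\Pi)$ as $\eps\to0$ belongs to $\K$.
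\end{lem}

{\it Proof.} We define a map $\mathcal T$ on $H^1\times H^1_0\times{\rm span}\,\Delta_0$. Given $(\rho,u,\omega)$, we replace $\rho$ by $\rho_+$ and $\omega$ by its image
under a fixed retraction onto $\Delta_0$. The new density solves the Neumann problem for $\eps(-\Delta+1)$ with right-hand side $\eps h-\dv(\rho_+u)$.
The new velocity solves the Dirichlet problem for $-\dv\bS(\rho_+\wedge r,\nabla\,\cdot\,)$, all other terms of (\ref{appr})$_2$ being evaluated at the given triple.
The new $\omega$ is $\Sigma(\rho_+,u,\Pi)$. From a bounded sequence we can extract a subsequence along which the coefficients converge almost everywhere and the right-hand sides
converge strongly in the dual spaces. By (\ref{korn}), $\mathcal T$ is continuous and compact.

Let $(\rho,u,\omega)=t\,\mathcal T(\rho,u,\omega)$ with $0<t\le1$. Testing with $\min\{\rho,0\}$ and with $1$ we get $\rho\ge0$ and $\int\rho\,dx=tM$.
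Inequality (\ref{convex}) holds with the first term multiplied by $t$. Choose $b_k$, vanishing near $0$, with $b_k''(s)=\zeta_k(s)p'(s)/s$, where the cut-off functions $\zeta_k\in C_c(0,\infty)$
increase to $1$. Then $sb_k'-b_k$ increases to $p(s)$, and so $\int p(\rho)\dv u\,dx\le0$. We test the momentum equation with $u$. The two convective terms cancel,
and we obtain (\ref{ene}) with the right-hand side multiplied by $t$. Hence
\begin{equation}\label{ub}
\|u\|_{H^1}\le C_m(1+\|\rho\|_m)\qquad\mbox{for every }m>1 .
\end{equation}
Testing the first equation with $\rho$ gives
\begin{equation}\label{rb}
\eps\|\rho\|_{H^1}^2\le C+\|\rho\|_4^2\,\|u\|_{H^1}.
\end{equation}
By the Gagliardo-Nirenberg inequality and the bound on the mass, $\|\rho\|_m\le C\|\rho\|_{H^1}^{1-1/m}$. With $m=3/2$ in (\ref{ub}), the right-hand side of (\ref{rb}) is
at most $C(1+\|\rho\|_{H^1}^{11/6})$. So all such triples are bounded, and the Leray-Schauder theorem gives a fixed point of $\mathcal T$.

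For the uniform bounds let $t=1$ and $N=\|\rho\|_{2\gamma}$. By (\ref{ub}) and interpolation with $L_1$, $\|u\|_{H^1}\le C_\delta(1+N^\delta)$ for every $\delta>0$.
Similarly $\int p(\rho)\,dx\le C(1+N^{\gamma'})$ with some $\gamma'<\gamma$. The momentum equation and Lemma \ref{l:tools}(d) give
$$
N^\gamma\le C(1+\|p(\rho)\|_2)\le C\big(1+N^{\gamma'}+(1+N)(1+\|u\|_{H^1}^2)\big).
$$
Taking $1+2\delta<\gamma$ we get the first bound in (\ref{bounds}). The second follows from (\ref{rb}), since $\|\rho\|_4\le C$ if $\gamma\ge2$, and
$\|\rho\|_4^2\le CN^\gamma\|\rho\|_{H^1}^{2-\gamma}$ if $\gamma<2$.

Finally, by (\ref{bounds}), $\int\rho u\cdot\nabla\phi\,dx\to0$ as $\eps\to0$, uniformly for $\phi$ in bounded subsets of $H^1$. For $\phi\in C_c^\infty(\Omega;\R^2)$ we have
$\langle\dv\Pi-\rho f-g,\phi\rangle=-\frac12\int\rho u\cdot\nabla(u\cdot\phi)\,dx$. Hence every weak limit satisfies (\ref{state}). $\square$

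\subsection{Choice of the density on the streamlines}

From now on $L$ is the constant from (\ref{bounds}). The first lemma provides thresholds which no state can follow on a set of positive measure.

\begin{lem}\label{l:generic}
Let $H=H(\D)$ be continuous. The functions $\ell\in C_b(\R)$ for which
$$
\m_z\{H_z=\ell\circ\psi_z\}=0\qquad\mbox{for all }z\in\K
$$
form a residual subset of $C_b(\R)$.
\end{lem}

{\it Proof.} Let $\Lambda(\ell)=\sup_{z\in\K}\m_z\{H_z=\ell\circ\psi_z\}$. It suffices to show that $\{\Lambda<\eta\}$ is open and dense for every $\eta>0$.
Below, $z_n$ are states which realize $\Lambda(\ell_n)$ up to $1/n$. We may assume that $z_n\to z$, and we write $k=H_z-\ell\circ\psi_z$ and $\psi_n=\psi_{z_n}$.

Let $\ell_n\to\ell$ uniformly. By Lemma \ref{l:stab} and (\ref{weakm}), for every $\delta>0$,
$$
\Lambda(\ell_n)\le\m_{z_n}\{|k|\le\delta\}+o(1)\to\m_z\{|k|\le\delta\}.
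$$
Letting $\delta\to0$ we see that $\Lambda$ is upper semicontinuous, so $\{\Lambda<\eta\}$ is open.

Now let $\ell_n(y)=\ell(y)+\delta_0\sin ny$, with $\delta_0>0$ fixed. In the same way,
\begin{equation}\label{sin}
\Lambda(\ell_n)\le\m_{z_n}\{|k-\delta_0\sin n\psi_n|\le\delta\}+o(1).
\end{equation}
For an integer $j\ne0$, the field $e^{ijn\psi_n}\rho_nu_n=(ijn)^{-1}\nabla^\perp e^{ijn\psi_n}$ is bounded in $L_2$ and tends to zero as a distribution, hence weakly in $L_2$.
Extend $\tau$ by $u/|u|$ where $u\ne0$ and by zero elsewhere. Then $\rho_n(|u_n|-u_n\cdot\tau)\to0$ in $L_1$. Therefore $\int v\,e^{ijn\psi_n}d\m_{z_n}\to0$ for all $v\in L_\infty$.
Majorize the indicator function in (\ref{sin}) by a Lipschitz function of $k-\delta_0\sin n\psi_n$, and approximate the latter by its Fej\'er sums in the variable $n\psi_n$. We obtain
$$
\limsup_n\Lambda(\ell_n)\le C\sup_{k_0\in\R}\big|\{y\in[0,2\pi]:\ |k_0-\delta_0\sin y|\le2\delta\}\big| ,
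$$
and the right-hand side tends to zero with $\delta$. Since $\delta_0$ is arbitrary, $\{\Lambda<\eta\}$ is dense. $\square$

\smallskip
We say that $c^*\in[-\infty,\infty)$ is \emph{admissible} for the data $\D$ if either $c^*=-\infty$ and $F(-\infty)\le0$, or $c^*$ is real, $F(c^*)=0$ and
\begin{equation}\label{adm}
F(c)+\min_tB\big(\varrho_c(t),\varrho_{c^*}(t),q(t)\big)>0\qquad\mbox{for all }c\in[-\infty,c^*).
\end{equation}

\begin{lem}\label{l:select}
There is a function $c^*(\D,y)$, admissible for $\D$ and invariant under time shifts of $\D$, which for every $z\in\K$ is continuous at
$(\D(z,x),\psi_z(x))$ for almost every $x\in W_z$.
\end{lem}

{\it Proof.} Put $K(-\infty)=+\infty$ and, for $\alpha\in\Q$,
$$
K(\alpha)=\min_{c\in[-\infty,\alpha]}\Big(F(c)+\min_tB\big(\varrho_c(t),\varrho_\alpha(t),q(t)\big)\Big)\le F(\alpha).
$$
By Lemma \ref{l:ode}, $K(\alpha)$ and $F(\beta)$ are continuous, shift invariant functions of $\D$ for real $\alpha,\beta$.
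We consider intervals $[\alpha,\beta]$ with $\alpha\in\Q\cup\{-\infty\}$, $\beta\in\Q$ and $\alpha<\beta$. The \emph{size} of such an interval is $e^\beta-e^\alpha$,
and we call it \emph{good} if $K(\alpha)>0>F(\beta)$. The interval $[-\infty,\beta]$ is good for large $\beta$.

We claim that every good interval $[\alpha,\beta]$ contains good intervals of arbitrarily small size. If $\alpha=-\infty$ and $F(-\infty)\le0$, this is Lemma \ref{l:ode}(iv).
Otherwise $F(\alpha)>0$. Let $c_0=\inf\{c>\alpha:F(c)<0\}\in(\alpha,\beta)$. Then $F\ge0$ on $[\alpha,c_0]$. As the zeros of $F$ are isolated, we have
$F(\alpha')>0>F(\beta')$ for all rationals $\alpha'<c_0<\beta'$ close to $c_0$. The continuous function minimized in $K(\alpha')$ is positive on $[-\infty,\alpha']$.
For $c=\alpha$ and $c=\alpha'$ this holds because $F(c)>0$. For $c<\alpha$ it holds because $K(\alpha)>0$ and $B$ is non-decreasing in its second argument.
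For $\alpha<c<\alpha'$ it holds because $F(c)\ge0$ and $B>0$. So $[\alpha',\beta']$ is good, and the claim follows.

By Lemma \ref{l:generic} and the Baire theorem, one function $\ell$ has the property stated there for all the functions
$H=\vartheta\pm K(\alpha)$ and $H=\vartheta\pm F(\beta)$ with $\alpha,\beta,\vartheta\in\Q$. Enumerate the pairs $([\alpha,\beta],\vartheta)$ with $\vartheta\in\Q$, and say that a pair
\emph{passes} at $(\D,y)$ if
\begin{equation}\label{test}
\min\{K(\alpha),-F(\beta)\}>|\ell(y)-\vartheta| .
\end{equation}
An interval is good exactly when it passes with some $\vartheta$. Let $I_0=[-\infty,\infty)$, and let $I_k=[\alpha_k,\beta_k]$ be the interval of the first passing pair
which is contained in $I_{k-1}$ and has size at most $2^{-k}$. It exists by the claim. Let $c^*(\D,y)$ be the common point of all $I_k$.

If $\alpha_k=-\infty$ for all $k$, then $c^*=-\infty$ and $F(-\infty)=\lim F(\beta_k)\le0$. Otherwise $c^*$ is real, and $F(\alpha_k)>0>F(\beta_k)$ for large $k$, so $F(c^*)=0$.
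Every $c<c^*$ satisfies $c\le\alpha_k\le c^*$ for large $k$, and (\ref{adm}) follows from $K(\alpha_k)>0$. Thus $c^*$ is admissible.

Each $I_k$ is determined by finitely many of the tests (\ref{test}). Hence $c^*$ is continuous at every point where none of the tests is an equality.
By the choice of $\ell$, the point $(\D(z,x),\psi_z(x))$ is of this kind for almost every $x\in W_z$. $\square$

\smallskip
For $z\in\K$ and $x\in W_z$ we define
$$
r_z(x)=\varrho_{c^*}(0),\qquad\omega_z(x)=\frac{r_z(x)}{1+r_z(x)},
$$
where $\varrho_c$ corresponds to $\D(z,x)$ and $c^*=c^*(\D(z,x),\psi_z(x))$. Outside $W_z$ we put $r_z=\omega_z=0$.
Since $c^*$ is shift invariant and $\psi_z$ is constant on streamlines,
\begin{equation}\label{rflow}
r_z(X(t,x))=\varrho_{c^*}(t).
\end{equation}
By Lemmas \ref{l:ode}(ii), \ref{l:stab}, \ref{l:select} and by (\ref{weakm}), for every $v\in L_\infty$ the function
$$
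z\mapsto E(z,v):=\int|v-\omega_z|\,d\m_z
$$
is continuous on $\K$. We can now state the main result of this section.

\begin{tw}\label{t:approx}
There are $\eps_n\to0$, maps $\Sigma_n$ and solutions $(\rho_n,u_n,\omega_n)$ of (\ref{appr}), as in Lemma \ref{l:approx}, such that $(\rho_n,u_n,\Pi_n)$ converges weakly to a state $z\in\K$ and
\begin{equation}\label{feedback}
\int\rho_n|u_n|\,|\omega_n-\omega_z|\,dx\to0 .
\end{equation}
\end{tw}

{\it Proof.} Fix $n$. For each state $z'$ there is $v\in C(\overline\Omega;[0,1])$ with $E(z',v)<1/n$, and the same inequality holds in a neighbourhood of $z'$ in $\K$.
Cover $\K$ by finitely many balls of $Y$ with this property, with corresponding functions $v_i$. Choose continuous functions $\zeta_i\ge0$ on $Y$, supported in these balls,
whose sum is at most $1$ and equals $1$ on $\K$. Put $\Sigma_n=\sum\zeta_iv_i$. This map takes values in the convex hull of $0$ and the $v_i$, and by convexity
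$E(z',\Sigma_n(z'))\le1/n$ for all $z'\in\K$.

Solve (\ref{appr}) with $\Sigma=\Sigma_n$ and let $\eps\to0$. Along a subsequence $(\rho,u,\Pi)$ converges weakly to some $z^n\in\K$, and $\omega\to\Sigma_n(z^n)$ uniformly.
Passing to a subsequence in $n$, we have $z^n\to z$. For fixed $n$, as $\eps\to0$,
$$
\int\rho|u|\,|\omega-\omega_z|\,dx\to\int|\Sigma_n(z^n)-\omega_z|\,d\m_{z^n}\le\frac1n+E(z^n,\omega_z).
$$
The right-hand side tends to $E(z,\omega_z)=0$ as $n\to\infty$. It remains to choose each $\eps_n$ small enough. $\square$

\section{Compactness}

We take the sequence from Theorem \ref{t:approx} and write $z=(\rho,u,\Pi)$, $W=W_z$, $r=r_z$, $r_n=\omega_n/(1-\omega_n)$ and $B_n=B(\rho_n,r_n,|u_n|)$.
Passing to a subsequence, we assume that $\rho_n$ generates a Young measure $\sigma_x$. We show first that $\sigma_x$ is a Dirac mass on $W$, and then we treat the rest of $\Omega$.

Since $|u_n|\to|u|>0$ in measure on $W$, (\ref{feedback}) implies that $|W\cap\{\rho_n\ge\delta,\ |\omega_n-\omega_z|\ge\delta\}|\to0$ for every $\delta>0$.
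Where $\rho_n<\delta$, the quantities $\rho_n\wedge r_n$, $\rho_n\wedge r$, $B_n$ and $B(\rho_n,r,|u|)$ are all smaller than $\delta$. Therefore
\begin{equation}\label{replace}
\rho_n\wedge r_n-\rho_n\wedge r\to0,\qquad B_n-B(\rho_n,r,|u|)\to0\qquad\mbox{in measure on }W .
\end{equation}
For $x\in W$ and $s\ge0$ put
$$
d(s,x)=\frac{p(s)-B(s,r,|u|)+2\mu(s\wedge r)\,a-G}{\nu(s\wedge r)},
$$
where $r,u,a,G$ belong to the limit state and are evaluated at $x$. The following lemma takes the place of the effective viscous flux identity.

\begin{lem}\label{l:flux}
For every bounded continuous function $\chi$ on $[0,\infty)$,
$$
\chi(\rho_n)\dv u_n\wk\int\chi(s)\,d(s,x)\,d\sigma_x(s)\qquad\mbox{in }L_2(W).
$$
\end{lem}

{\it Proof.} With the direction $\tau$ of the limit field, put $a_n=\tau\cdot({\bf D}u_n)\tau$ and $G_n=\tau^\perp\cdot\bT_n\tau^\perp$. By (\ref{mod}),
\begin{equation}\label{traction}
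\nu(\rho_n\wedge r_n)\dv u_n=p(\rho_n)-B_n+2\mu(\rho_n\wedge r_n)a_n-G_n\qquad\mbox{on }W .
\end{equation}
Let $b\in C^2[0,\infty)$ be constant for large arguments, and let $\bar b=\int b\,d\sigma_x$. We apply (\ref{convex}) to a convex function whose second derivative is compactly supported and
dominates $|b''|$. This shows that $\eps_nb''(\rho_n)|\nabla\rho_n|^2$ is bounded in $L_1$. By (\ref{ren}) and (\ref{bounds}), $\dv(b(\rho_n)u_n)$ is the sum of a sequence bounded in $L_1$
and a sequence tending to zero in $H^{-1}$. It is also bounded in $W^{-1}_4$, so by Lemma \ref{l:tools}(e) it is precompact in $H^{-1}_{loc}$.

By (\ref{appr})$_2$, $\dv(\bT_n+\frac12\rho_nu_n\otimes u_n)-g$ is bounded in $L_m$ for some $m>1$, hence precompact in $H^{-1}$.
We apply the div-curl lemma to $b(\rho_n)u_n$, paired with the rows of $\nabla u_n$ and with the rotated rows of $\bT_n+\frac12\rho_nu_n\otimes u_n$.
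Since $(v\otimes v)v^\perp=0$, we get
$$
b(\rho_n)\,u_n\cdot\nabla u_n\to\bar b\,u\cdot\nabla u,\qquad b(\rho_n)\bT_nu_n^\perp\to\bar b\,\Pi u^\perp
$$
in the sense of distributions. As $u_n\to u$ in $L_2$, it follows that
\begin{equation}\label{decor}
b(\rho_n)a_n\wk\bar b\,a,\qquad b(\rho_n)G_n\wk\bar b\,G\qquad\mbox{in }L_2(W).
\end{equation}
The same holds for a bounded function $b(x,s)$, measurable in $x$ and continuous in $s$. Indeed, such a function can be approximated by finite sums $\sum1_{A_i}(x)b_i(s)$,
uniformly for bounded $s$ and for $x$ outside a set of small measure, while $a_n$, $G_n$ and $\rho_n$ are bounded in $L_2$.

Now solve (\ref{traction}) for $\dv u_n$ and multiply by $\chi(\rho_n)$. By (\ref{replace}) we may replace $r_n$ by $r$ and $B_n$ by $B(\rho_n,r,|u|)$, with an error tending to zero in $L_1(W)$.
The terms with $a_n$ and $G_n$ converge by (\ref{decor}). The remaining ones converge by the definition of $\sigma_x$, because $p(\rho_n)$ is bounded in $L_2$. $\square$

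\begin{lem}\label{l:dirac}
We have $\rho=r$ almost everywhere on $W$, and $\rho_n\to\rho$ in measure on $W$.
\end{lem}

{\it Proof.} We use two bounded convex $C^2$ functions on $[0,\infty)$. The first is $\Psi_-(k)=(1-k)_+^3$. The second, $\Psi_+$, equals $-k$ on $[0,1]$, has $\Psi_+''>0$ on $(1,2)$, and is constant on $[2,\infty)$.
Put $\chi_\pm=\Psi_\pm-k\Psi_\pm'$. Then $\chi_->0$ on $[0,1)$ and $\chi_-=0$ elsewhere, while $\chi_+<0$ on $(1,\infty)$ and $\chi_+=0$ elsewhere.

Let $(\Psi,\chi)$ be one of these pairs. For a constant $\xi>0$ let $b(s)=\xi\Psi(s/\xi)$, so that $b-sb'=\xi\chi(s/\xi)$ and $\partial_\xi b=\chi(s/\xi)$.
Passing to the limit in (\ref{ren}) we get $\dv(\bar bu)\le e$ in $\R^2$, where $e\in L_2$ is a weak limit of $\xi\chi(\rho_n/\xi)\dv u_n$.
On $W$ the function $e$ is given by Lemma \ref{l:flux}. We apply (\ref{along}) for all rational $\xi$ and fix a streamline outside the exceptional null sets.
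Regarding all functions on it as $T$-periodic functions of $t$, we have
$$
\partial_t\Big(\frac1\rho\int\xi\Psi(s/\xi)\,d\sigma_t(s)\Big)\le\frac\xi\rho\int\chi(s/\xi)\,d(s,t)\,d\sigma_t(s).
$$
Here $\rho$ is continuous and positive, and $\int|d(s,t)|\,d\sigma_t(s)$ is locally integrable in $t$. By continuity the inequality holds for all $\xi>0$.
We mollify it in $t$, substitute for $\xi$ a positive, $T$-periodic, absolutely continuous function $\xi(t)$, and integrate over the period.
After removing the mollification we obtain
$$
0\le\int_0^T\frac\xi\rho\int\chi(s/\xi)\Big(d(s,t)+\frac{\xi'}\xi\Big)d\sigma_t(s)\,dt .
$$
In view of the signs of $\chi_\pm$, this gives two comparison principles, in which all statements are meant for almost every $t$.
\begin{itemize}
\item[(a)] If $d(s,t)+\xi'/\xi>0$ for all $s>\xi(t)$, then $\sigma_t$ is supported in $[0,\xi(t)]$.
\item[(b)] If $d(s,t)+\xi'/\xi<0$ for $\sigma_t$-almost all $s<\xi(t)$, then $\sigma_t$ is supported in $[\xi(t),\infty)$.
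\end{itemize}
By (\ref{rflow}), $r=\varrho_{c^*}$ on the streamline, with $c^*$ admissible. Since $\langle a\rangle=0$, we have
\begin{equation}\label{d0}
\langle d(0,\cdot)\rangle=-F(-\infty)/\nu(0).
\end{equation}

Suppose that $c^*=-\infty$. Then $r=0$, $d(s,t)=p(s)/\nu(0)+d(0,t)$, and the mean (\ref{d0}) is non-negative. The positive solutions of
$\xi'/\xi=\langle d(0,\cdot)\rangle-d(0,t)$ are periodic, satisfy the hypothesis of (a), and can be taken arbitrarily small.
So $\sigma_t$ is the Dirac mass at $0$, which contradicts $\int s\,d\sigma_t=\rho>0$. Hence $c^*$ is real.

By (\ref{ode}) and $F(c^*)=0$ we have $r'/r=-d(r,t)$. For $s>r$,
$$
d(s,t)-d(r,t)=\frac{p(s)-p(r)}{\nu(r)}>0 .
$$
By (a), $\sigma_t$ is supported in $[0,r(t)]$.

Let $c$ be the largest element of $[-\infty,c^*]$ such that $\sigma_t$ is supported in $[\varrho_c(t),\infty)$ for almost every $t$. It exists by Lemma \ref{l:ode}(i),(ii).
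Suppose that $c<c^*$. We shall find a function $\xi>\varrho_c$ which satisfies the hypothesis of (b). By Lemma \ref{l:ode}(ii), $\xi\ge\varrho_{c'}$ for some $c'\in(c,c^*)$, and this contradicts the choice of $c$.

If $c=-\infty$, then $F(-\infty)>0$ by (\ref{adm}), so the mean (\ref{d0}) is negative. By dominated convergence, the function $e_\delta(t)=\max_{0\le s\le\delta}d(s,t)$ has negative mean for small $\delta>0$.
We take for $\xi$ a positive solution of $\xi'/\xi=\langle e_\delta\rangle-e_\delta$ with $\xi\le\delta$.

If $c$ is real, then by (\ref{ode}) and (\ref{adm}) there is $\eta>0$ such that
$$
d(\varrho_c,t)+\frac{\varrho_c'}{\varrho_c}=-\frac{F(c)+B(\varrho_c,r,q)}{\nu(\varrho_c)}\le-\eta .
$$
The functions $p,\mu,\nu$ are locally Lipschitz on $(0,\infty)$, and $B$ is Lipschitz. Hence, with $k(t)=C(1+|a|+|G|)$,
$$
d(s,t)-d(\varrho_c,t)\le k(t)\log(s/\varrho_c)\qquad\mbox{for }\varrho_c\le s\le2\varrho_c .
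$$
We take $\xi=\varrho_ce^\zeta$, where $\zeta(t)=\delta\exp\big(-\int_0^t(k-\langle k\rangle)\big)$. For small $\delta>0$ and $\varrho_c\le s<\xi$ we get
$$
d(s,t)+\xi'/\xi\le-\eta+k\zeta+\zeta'=-\eta+\langle k\rangle\zeta<0,
$$
as required.

Thus $c=c^*$, and $\sigma_t$ is the Dirac mass at $r(t)$ for almost every $t$ on almost every streamline. By (\ref{inv}), $\sigma_x$ is the Dirac mass at $r(x)$ for almost every $x\in W$. $\square$

\smallskip
{\it Proof of Theorem \ref{t:main}.} On the set $\{\rho=0\}$ the non-negative functions $\rho_n$ tend to zero in $L_1$. Together with Lemma \ref{l:dirac} and (\ref{replace}), this gives
\begin{equation}\label{moving}
\rho_n\to\rho,\qquad\rho_n\wedge r_n\to\rho\qquad\mbox{in measure on }\{u\ne0\}.
\end{equation}
Moreover $B_n\to0$ in $L_2(\Omega)$. On $W$ this follows from (\ref{replace}) and $\rho=r$, and outside $W$ from $B_n\le\min\{\rho_n,|u_n|,1\}$.

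Write $\bS_n[v]=\bS(\rho_n\wedge r_n,\nabla v)$. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, (\ref{moving}) implies that $\bS_n[u]\to\bS(\rho,\nabla u)$ in $L_2(\Omega)$.
Let $\overline{\bS}$ and $\bar p$ be weak limits of $\bS_n[u_n]$ and $p(\rho_n)$ in $L_2$. Then
$$
\Pi=\rho u\otimes u+\bar p\,\Id-\overline{\bS},
$$
and on $\{u\ne0\}$ we have $\overline{\bS}=\bS(\rho,\nabla u)$ and $\bar p=p(\rho)$. We test the equation $\dv\Pi=\rho f+g$ with $u$. The convective term vanishes, because $\dv(\rho u)=0$.
The other two terms involve only the set $\{u\ne0\}$. By Lemma \ref{l:tools}(b) the continuity equation is renormalized. Applying it with the functions $b_k$ from the proof of
Lemma \ref{l:approx} and letting $k\to\infty$, we get $\int p(\rho)\dv u\,dx=0$. This proves (\ref{eneq}).

Comparing (\ref{ene}) with (\ref{eneq}), we find that
$$
\limsup_n\int\bS_n[u_n]:\nabla u_n\,dx\le\int\bS(\rho,\nabla u):\nabla u\,dx .
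$$
Hence $\limsup_n\int\bS_n[u_n-u]:\nabla(u_n-u)\,dx\le0$, and by (\ref{korn}) $u_n\to u$ in $H^1_0$. It follows that $\bS_n[u_n]\to\bS(\rho,\nabla u)$ in $L_2(\Omega)$.

By (\ref{moving}) we also have $\rho_nu_n\otimes u_n\to\rho u\otimes u$ in $L_2(\Omega)$. The terms $\rho_nu_n\cdot\nabla u_n$ and $\rho_nf$ converge weakly in $L_m$ for some $m>1$, hence strongly in $H^{-1}$.
So (\ref{appr})$_2$ shows that $\nabla p(\rho_n)$ converges in $H^{-1}$. By Lemma \ref{l:tools}(d), $p(\rho_n)\to\bar p$ in $L_2(\Omega)$.
As $p$ is strictly increasing and unbounded, $\rho_n$ converges in measure on the whole of $\Omega$, and $\bar p=p(\rho)$.
Therefore $\Pi=\rho u\otimes u+p(\rho)\Id-\bS(\rho,\nabla u)$. Finally $\int\rho\,dx=\lim\int\rho_n\,dx=M$, and $(\rho,u)$ solves (\ref{main}). $\square$

\section{Appendix}

{\it Proof of Lemma \ref{l:ode}.} We use the Lyapunov-Schmidt reduction for scalar periodic equations, as in \cite{MST}.
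By (H1) and (H3), $\Theta$ is an analytic diffeomorphism of $(0,\infty)$ onto $\R$, and it is bi-Lipschitz as a function of $\log s$.
For $\theta=\Theta(\varrho)$, equation (\ref{ode}) takes the form
\begin{equation}\label{theta}
\theta'=-P(\theta)+e(t,\theta)-F,
\end{equation}
where $P=p\circ\Theta^{-1}$ is positive and increasing, and $e=G-2\mu(\Theta^{-1}(\theta))a$. We have $|e|\le e_0(t):=|G|+2\sup\mu\,|a|$. Let $A=\int_0^Te_0\,dt$.

For given $\theta(0)=\theta_0$ and $F$ the solution exists on $[0,T]$: it is bounded above since $P>0$, and then bounded below since $P$ is increasing.
The right-hand side of (\ref{theta}) is a combination of analytic functions of $\theta$ with integrable coefficients. So $\theta(T)$ is analytic in $(\theta_0,F)$,
and the variational equation gives $\partial_F\theta(T)<0$. If $FT>A$, then $\theta(T)<\theta_0$. If $-F>P(\theta_0+A)+A/T$, then $\theta'>A/T-e_0$ whenever $\theta\le\theta_0+A$,
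and this forces $\theta(T)>\theta_0$. Hence for each $\theta_0$ exactly one value of $F$ gives a periodic solution, and this value is analytic in $\theta_0$.

The difference $y$ of two such solutions satisfies $y'=k(t)y-(F_1-F_2)$ with $k$ locally integrable. If $y(t_0)=0$, then also $y(t_0+T)=0$, which forces $F_1=F_2$ and $y\equiv0$.
So the periodic solutions are strictly ordered, and $c=\langle\theta\rangle$ is a continuous, strictly increasing function of $\theta_0$.

Averaging (\ref{theta}) and using $\langle a\rangle=0$ we get
\begin{equation}\label{Fmean}
F=\langle e\rangle-\langle P(\theta)\rangle=\langle G\rangle-\langle p(\varrho)\rangle-2\langle(\mu(\varrho)-\mu(0))a\rangle .
\end{equation}
Let $\theta_*$ be the value of $\theta$ at a time when $P(\theta)=\langle P(\theta)\rangle$. By (\ref{theta}) and (\ref{Fmean}), $\theta'\le e_0+\langle e_0\rangle$ where $\theta\ge\theta_*$,
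and $\theta'\ge-e_0-\langle e_0\rangle$ where $\theta\le\theta_*$. Hence $|\theta-\theta_*|\le2A$, and so
\begin{equation}\label{osc}
|\theta-c|\le4A,\qquad\max\varrho\le C(A)\min\varrho .
\end{equation}
In particular $c$ runs over the whole line. This proves existence, uniqueness and (i). The statement on time shifts follows from uniqueness.

By (\ref{Fmean}) and (\ref{osc}), $F(c)\to-\infty$ as $c\to+\infty$. So $F$ is a non-constant analytic function of $\theta_0$, and (iii) follows.

Let $\D_n\to\D$ and $c_n\to c$. If $c$ is real, then by (\ref{theta})--(\ref{osc}) the numbers $F_n$ are bounded and the functions $\theta_n$ are bounded in $W^1_{\kappa,loc}$.
Every subsequence has a further subsequence which converges locally uniformly, and the limit solves (\ref{ode}). By uniqueness the whole sequence converges.
If $c=-\infty$, the densities tend uniformly to zero by (\ref{osc}), and $F_n\to\langle G\rangle$ by (\ref{Fmean}). This proves (ii).

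Finally, let $\langle G\rangle\le0$ and $c\to-\infty$. By (\ref{osc}) and the doubling condition in (H2), $\langle p(\varrho_c)\rangle\ge C^{-1}p(\max\varrho_c)$.
By (H4), the last term of (\ref{Fmean}) is $o(p(\max\varrho_c))$. Hence $F(c)<0$, which is (iv). $\square$

\begin{lem}\label{l:tools} (Known results.)
\begin{itemize}
\item[(a)] {\rm(\cite{AGS}, Theorem 8.2.1.)} Let $\rho\ge0$ be integrable on $\R^2$, let $u$ be a Borel field with $\rho|u|^2\in L_1(\R^2)$, and let $\dv(\rho u)=0$.
For every $N$ there is a finite measure on the absolutely continuous solutions of $X'=u(X)$ on $[-N,N]$ whose image under each evaluation $X\mapsto X(t)$ is $\rho\,dx$.
\item[(b)] {\rm(\cite{DPL}.)} Let $u\in H^1(\R^2)$, and let the subscript $\delta$ denote mollification. If $b\in L_\infty(\R^2)$, then $\dv(b_\delta u)-(\dv(bu))_\delta\to0$ in $L_{2,loc}$.
If $0\le\rho\in L_2(\R^2)$ and $\dv(\rho u)=0$, then $\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=0$ for every $b\in C^1[0,\infty)$ with $b'$ and $sb'-b$ bounded.
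\item[(c)] If $v_n\wk0$ in $L_2(\Omega;\R^2)$ and $\dv v_n\to0$ in $H^{-1}$, then $v_n-\nabla^\perp V_n\to0$ in $L_2(\Omega)$ for some $V_n\wk0$ in $H^1(\R^2)$.
\item[(d)] {\rm(Ne\v cas inequality, \cite{GR}.)} $\|v\|_2\le C\big(\|\nabla v\|_{H^{-1}}+|\int v\,dx|\big)$ for $v\in L_2(\Omega)$.
\item[(e)] {\rm(\cite{Mu}, \cite{Ta}.)} A sequence which is bounded in $W^{-1}_m$ for some $m>2$, and is the sum of a sequence bounded in $L_1$ and one precompact in $H^{-1}$, is precompact in $H^{-1}_{loc}$.
If $v_n\wk v$ and $w_n\wk w$ in $L_2$, and $\dv v_n$ and ${\rm curl}\,w_n$ are precompact in $H^{-1}_{loc}$, then $v_n\cdot w_n\to v\cdot w$ in the sense of distributions.
\end{itemize}
\end{lem}

{\it Proof of (c).} Subtract from $v_n$ the gradient of the solution $\phi_n\in H^1_0$ of $\Delta\phi_n=\dv v_n$; it tends to zero in $L_2$. The remainder is divergence free, and its fluxes through the
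finitely many components of $\partial\Omega$ tend to zero. After subtracting small multiples of fixed divergence free fields, these fluxes vanish. The resulting field has a stream function in $H^1(\Omega)$
(\cite{GR}, Theorem I.3.1), which we normalize to mean zero and extend to $\R^2$. $\square$

\end{document}
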